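\documentclass[11pt]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label={\upshape(\alph*)}}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\M}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\bb}{\mathfrak b}
\newcommand{\ee}{\mathbf e}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Local limits and equidistribution for finite Gauss orbits with a fixed denominator}
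\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a local limit theorem for the length of the continued fraction expansion of a random fraction with a single denominator $q$. It holds for all but $X^{o(1)}$ denominators $q\le X$. We also prove that the length and the numbers of occurrences of given digits are jointly equidistributed in residue classes, with $O(\exp((\log X)^{0.99}))$ exceptional denominators. The proofs use the invariance of the set of fractions with denominator $q$ under multiplication, together with a spectral gap for twisted transfer operators on congruence extensions of the Gauss map.
\end{abstract}

\maketitle

\section{Introduction}

In 1969, Heilbronn \cite{he} showed that the continued fraction expansion of a reduced fraction with denominator $q$ has average length asymptotic to $\mu\log q$, where $\mu=12\log 2/\pi^2$. This length is the number of steps in the Euclidean algorithm. It is also the length of the orbit of the fraction under the Gauss map, so its distribution can be studied by dynamical methods.

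The distribution is well understood when the denominator is averaged over all $q\le X$. Dixon \cite{di} proved a law of large numbers, Hensley \cite{hen} proved central and local limit theorems, and Baladi and Vall\'ee \cite{bv} extended these to general additive costs. Iommi, Riquelme and Velozo \cite{irv} recently derived equidistribution and deviation estimates for finite orbits of a large class of interval maps from the thermodynamic formalism of suspension flows.

A single denominator is harder to treat, since it accounts for only about the square root of the number of fractions. For $q\ge 3$ let
\[
B_q=\{a/q:1\le a<q,\ \gcd(a,q)=1\},
\]
and write $\PP_q$ and $\E_q$ for the uniform probability on $B_q$ and its expectation. Every $x\in B_q$ has a unique expansion $x=[a_1,\dots,a_{\ell(x)}]$ with last digit at least $2$. David and Shapira \cite{ds} proved that the orbits of most points of $B_q$ equidistribute towards the Gauss measure, and David, Kim, Mor and Shapira \cite{dkms} obtained a polynomial rate. Very recently, Kim and Lee \cite[Theorem A]{kl} proved that there is $\sigma>0$ such that, under $\PP_q$,
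\begin{equation}\label{eq:clt}
\frac{\ell-\mu\log q}{\sqrt{\log q}}\longrightarrow N(0,\sigma^2)\quad\text{in distribution as }q\to\infty .
\end{equation}
At the same time, El-Baz, Str\"ombergsson and Wu \cite{esw} proved the Cauchy law for Dedekind sums on $B_q$. Both proofs show that the beginning and the end of the expansion are asymptotically independent, and both discard its central part. They therefore give no information on the exact value of $\ell$, or on its residue modulo $3$, since these depend on every digit. In this article we treat such statistics.

\subsection{The local limit theorem}
Our main result removes the average from Hensley's local limit theorem, apart from a set of denominators of subpolynomial size.

\begin{theorem}[Local limit theorem]\label{thm:llt}
There is a set $\mathcal E\subset\N$, with $\#(\mathcal E\cap[1,X])=O_\epsilon(X^\epsilon)$ for every $\epsilon>0$, such that
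\[
\sup_{j\in\Z}\left|\sigma\sqrt{2\pi\log q}\;\PP_q(\ell=j)-\exp\left(-\frac{(j-\mu\log q)^2}{2\sigma^2\log q}\right)\right|\longrightarrow0
\]
as $q\to\infty$ outside $\mathcal E$.
\end{theorem}

Thus the local limit theorem holds for almost every member of \emph{any} set of at least $X^\epsilon$ denominators in $[1,X]$. Examples are the integers in $[X-X^\epsilon,X]$, the primes, and the perfect powers with a given exponent.

Theorem~\ref{thm:llt} also allows one to prescribe the length in the theorem of David and Shapira. If $q\notin\mathcal E$ and $j=\mu\log q+O(\sqrt{\log q})$, then $\PP_q(\ell=j)\gg(\log q)^{-1/2}$. By \cite[Theorem 1.2]{dkms}, the probability that the frequency of a given word deviates from its Gauss measure by a fixed amount is at most a negative power of $q$. Hence most fractions with denominator $q$ and length exactly $j$ have Gauss--Kuzmin statistics.

\subsection{Equidistribution of additive costs}
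Let $\chi$ be a function from $\N$ to the unit circle. For rational $x\in(0,1)$ define
\[
\psi(x)=\chi(a_1)\cdots\chi(a_{\ell(x)}).
\]

\begin{theorem}[Cancellation for digit weights]\label{thm:weights}
Suppose that $\chi$ is not one of the four functions $a\mapsto\pm1$, $a\mapsto\pm(-1)^a$, and let $A>0$. Then
\[
|\E_q\psi|\le(\log q)^{-A}
\]
for all but $O_{\chi,A}\big(\exp((\log X)^{0.99})\big)$ integers $q\le X$.
\end{theorem}

Let $N_a(x)$ be the number of digits of $x$ equal to $a$.

\begin{corollary}\label{cor:res}
Fix $d,D\in\N$ and $A>0$. For all but $O\big(\exp((\log X)^{0.99})\big)$ integers $q\le X$, the vector $(\ell,N_1,\dots,N_d)$ lies in each residue class modulo $D$ with $\PP_q$-probability $D^{-d-1}+O((\log q)^{-A})$.
\end{corollary}

We expect these results to hold for every large $q$. We do not prove this, and our method needs many denominators at once. The limit \eqref{eq:clt} is used only in the last step of the proof of Theorem~\ref{thm:llt}.

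\subsection{The method}
Suppose that $\psi$ has a large mean on $B_q$ for all $q$ in a set $\cQ$. Then so does $x\mapsto\psi(mx)$ for every divisor $m$ of an integer $N$ coprime to these $q$. Cut each expansion into a beginning, a central part and an end. We regard the fraction as an edge joining its beginning to its end, labelled by its central part. If $\cQ$ is not too small, the labels along a random path in this graph behave like fresh samples from the Gauss measure. The large means force the products of the weights of these labels to correlate, as functions of $m$, with one of a small number of fixed functions. A spectral gap, uniform in $N$, shows that this is too unlikely.

Several ingredients have antecedents. Invariance under multiplication was used for primitive rational points by Einsiedler, Luethi and Shah \cite{els}. Playing the number of divisors of $N$ against $\log N$ recalls the work of Calegari, Dimitrov and Tang \cite{cdt}, and our paths recall the long chains of Kothari and Manohar \cite{km}. The use of a cross-ratio to obtain cancellation goes back to Dolgopyat \cite{do}. The decoupling in Lemma~\ref{lem:mix} follows the appendix of \cite{mow}.

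\section{Continued fractions and sublattices}\label{sec:cf}

In this section we express $\psi(mx)$ in terms of the digits of $x$. We extend $\psi$ to $\Q$ by periodicity, with $\psi=1$ on $\Z$.

\subsection{Words}
We identify $z\in\mathrm P^1(\R)$ with the line through $(z,1)$. Let $g_a=\left(\begin{smallmatrix}0&1\\1&a\end{smallmatrix}\right)$. For a word $w=a_1\dots a_j$ put $|w|=j$, $g_w=g_{a_1}\cdots g_{a_j}$ and $[w]=g_w0$, and let $q(w)$ be the denominator of $[w]$. The reversed word is $w^*$. If $|w|$ is even, then $g_w\in\SL_2(\Z)$. Set
\[
I=[-\infty,-1],\qquad J=[0,1],\qquad I_w=g_w^{-1}I\subset I,\qquad J_w=g_wJ\subset J .
\]
The map $y\mapsto-1/y$ sends $I_w$ onto $J_{w^*}$. We have $q(w^*)=q(w)$ and
\begin{equation}\label{eq:cont}
q(w)\ge2^{(|w|-1)/2},\qquad 1\le\frac{q(uv)}{q(u)q(v)}\le2,\qquad \tfrac12\le q(w)^2|J_w|\le1 .
\end{equation}
See \cite{ik} for these and the other classical facts about the Gauss map used below.

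\subsection{Cutting sequences}
Let $L\subset\Q^2$ be a lattice. Two points of $\mathrm P^1(\Q)$ are \emph{neighbours} for $L$ if they are spanned by the two vectors of a basis of $L$. The hyperbolic geodesics joining neighbours are the \emph{edges} of a copy of the Farey tessellation.

Two consecutive edges crossed by an oriented geodesic share an endpoint. Recording the side on which it lies gives a sequence of letters $\mathsf L,\mathsf R$. For the geodesic from $\infty$ to $x$, the letter $\mathsf L$ denotes the side of the points less than $x$. A \emph{turn} is a crossed edge lying between two different letters. A \emph{run} is a maximal string of equal letters, and a run of length $a$ has \emph{weight} $\chi(a)$.

Let $y\ne x$ be rational. If they are neighbours, put $\psi_L(y,x)=1$. Otherwise take the sequence of the geodesic from $y$ to $x$, add the letter $\mathsf L$ in front, and then repeat the last letter. Let $\psi_L(y,x)$ be the product of the weights of the resulting runs. Then
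\begin{equation}\label{eq:equiv}
\psi_{\Z^2}(\infty,x)=\psi(x),\qquad \psi_{gL}(gy,gx)=\psi_L(y,x)\quad\text{for }g\in\mathrm{GL}_2^+(\Q).
\end{equation}
The first identity is the usual description of the digits by cutting sequences \cite{se}.

\begin{definition}
Let $I',J'$ be disjoint closed arcs. We say that $L$ \emph{separates} them if there are three consecutive edges, each with $I'$ strictly on one side and $J'$ strictly on the other, of which the middle one is a turn. The first such turn is the \emph{marked turn}.
\end{definition}

In this case every geodesic from $I'$ to $J'$ turns at the marked turn. Hence $\psi_L(y,x)$ is, on $I'\times J'$, the product of a function of $y$ and a function of $x$.

\begin{lemma}\label{lem:sep}
If $L$ does not separate $I'$ and $J'$, then some point of $I'$ and some point of $J'$ have a common neighbour.
\end{lemma}

\begin{proof}
Suppose that there are no such points. In particular no point of $I'$ is a neighbour of a point of $J'$. Consider the edges crossed by a geodesic from a rational $y\in I'$ to a rational $x\in J'$. On each side, their endpoints move monotonically from $y$ towards $x$. Let $e$ be the first edge with no endpoint in $I'$, and $e'$ the last edge with no endpoint in $J'$. They exist because the endpoints of the last edge are neighbours of $x$, and those of the first edge are neighbours of $y$.

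The third vertex of the triangle preceding $e$ lies in $I'$. So both endpoints of $e$ have a neighbour in $I'$, and do not lie in $J'$. The symmetric statement holds for $e'$. It follows that $e$ precedes $e'$, that all edges from $e$ to $e'$ have their endpoints outside $I'\cup J'$, and that $e$ and $e'$ have no common endpoint. Therefore both letters occur between them.
\end{proof}

\subsection{Blocks}
Let $N$ be squarefree and let $\mathsf S=\mathrm P^1(\Z/N\Z)$ be the set of \emph{states}. Words act on states by $\lambda w=g_w^{-1}\lambda$. For $m\mid N$ let $L_m(\lambda)\subset\Z^2$ be the lattice, of index $m$, of vectors that lie on $\lambda$ modulo $m$. Define
\[
\psi_m(\lambda,w)=\psi_{L_m(\lambda)}(\infty,[w]).
\]
Let $\lambda_0$ be the line through $(1,0)$. Then $L_m(\lambda_0)=\Z\times m\Z$, and \eqref{eq:equiv} gives
\begin{equation}\label{eq:mult}
\psi_m(\lambda_0,w)=\psi(m[w]).
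\end{equation}

A \emph{block} is a pair $Z=(\lambda,B)$, where $\lambda\in\mathsf S$ and $B$ is a nonempty word of length divisible by $4$. It is \emph{$m$-separating} if $L_m(\lambda)$ separates $I$ and $J_B$. If $B=B'B''$ with $|B'|=|B''|$, this means that $L_m(\lambda B')$ separates $I_{B'}$ and $J_{B''}$. Blocks $(\lambda,B)$ and $(\lambda',\widetilde B)$ are \emph{consecutive} if $\lambda'=\lambda B$.

\begin{lemma}\label{lem:fact}
There are functions $F_m,\gamma_m,H_m$ of modulus one with the following property. Let $Z_1,\dots,Z_j$ be consecutive $m$-separating blocks with words $B_1,\dots,B_j$. Let $u,v$ be possibly empty words, with $|u|$ even, and suppose that $Z_1$ has state $\lambda u$. Then
\[
\psi_m(\lambda,uB_1\cdots B_jv)=F_m(u,Z_1)\,\prod_{i=1}^{j-1}\gamma_m(Z_i,Z_{i+1})\;H_m(Z_j,v).
\]
\end{lemma}

\begin{proof}
The matrix $g_{uB_1\cdots B_{i-1}}^{-1}\in\SL_2(\Z)$ carries the geodesic in question to one that goes from $I$ to $J_{B_i}$. So the geodesic turns at the marked turn of each block. Let $F_m$ be the weight of the runs before the marked turn of $Z_1$, and $H_m$ the weight of those after the marked turn of $Z_j$. Let $\gamma_m(Z_i,Z_{i+1})$ be the weight of the runs between the marked turns of $Z_i$ and $Z_{i+1}$, inverted if these occur in reverse order. The letters between two given edges do not depend on the geodesic that crosses them. By \eqref{eq:equiv}, each factor depends only on the stated arguments. We set the functions equal to $1$ on blocks that are not $m$-separating.
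\end{proof}

\begin{lemma}\label{lem:long}
If $N$ is large and $|B|\ge8\log N$, then $(\lambda,B)$ is $m$-separating for all $\lambda\in\mathsf S$ and $m\mid N$.
\end{lemma}

\begin{proof}
Write $B=B'B''$ as above. By \eqref{eq:cont}, the primitive integer vectors on the lines of $I_{B'}\cup J_{B''}$ have norm $\gg2^{|B|/4}\ge N^{4/3}$. Any line makes an angle of at least $\pi/8$ with all of $I$ or with all of $J$. The primitive integer vectors on two neighbours for $L_m(\lambda B')$ have determinant at most $m$ in absolute value. Hence the common neighbour in Lemma~\ref{lem:sep} cannot exist.
\end{proof}

\subsection{Curvature}
We say that $\chi$ has \emph{curvature} $\omega$ at $d\in\N$ if
\begin{equation}\label{eq:curv}
\psi_{\Z^2}(y_-,x_+)\,\psi_{\Z^2}(y_+,x_-)=\omega\;\psi_{\Z^2}(y_-,x_-)\,\psi_{\Z^2}(y_+,x_+)
\end{equation}
for all rationals $-\frac14<y_-<0<y_+<\frac14$ and $d-\frac14<x_-<d<x_+<d+\frac14$.

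\begin{lemma}\label{lem:curv}
Every $\chi$ as in Theorem~\ref{thm:weights} has curvature $\omega\neq1$ at some $d$. The constant function $\chi=e^{i\theta}$ has curvature $e^{-2i\theta}$ at $d=2$.
\end{lemma}

\begin{proof}
Let $d\ge2$. The geodesics from $y_-$ turn at the edge $(0,\infty)$, and those from $y_+$ turn at $(0,1)$. The geodesics to $x_+$ turn at $(d,\infty)$, and those to $x_-$ turn at $(d-1,d)$. Between these turns, the four geodesics in \eqref{eq:curv} have runs of lengths
\[
(d),\qquad(1,d-2,1),\qquad(d-1,1),\qquad(1,d-1),
\]
where $(1,0,1)$ is read as $(2)$. All other runs cancel in \eqref{eq:curv}. So the curvature is $\chi(2)^2\chi(1)^{-4}$ at $d=2$, and $\chi(d)\chi(d-2)\chi(d-1)^{-2}$ at $d\ge3$.

If all these numbers equal $1$, then $\chi(a)=\pm z^a$ for some $z$ and a fixed sign. In that case $\psi_{\Z^2}(y,x)=\pm z^{1+j}$, where $j$ is the number of edges crossed and the sign depends only on the last letter. Take $d=1$. The last letter depends only on $x$. The number $j$ is a function of $y$ plus a function of $x$, increased by one if the edge $(0,1)$ is crossed. This happens exactly for $(y_-,x_-)$ and $(y_+,x_+)$. So the curvature at $1$ is $z^{-2}$, which equals $1$ only for the four excluded functions.
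\end{proof}

\section{The Gauss map modulo $N$}\label{sec:gap}

In this section we prove the spectral estimate. Let $n$ be a large real number, and let $k,b,t$ be integers with
\begin{equation}\label{eq:par}
\log^3n\le k\le n^{0.011},\qquad b=4k^4,\qquad n^{0.9}\le t\le n .
\end{equation}
Let $N$ be a product of $2r$ distinct primes, all at least $n^{10}$, where $2\le 2r\le n$. Then $N\le\#\mathsf S\le2N$. Let $\M$ be the set of divisors of $N$ with exactly $r$ prime factors.

All estimates are uniform in these data. The letter $c$ denotes positive constants. A quantity is \emph{negligible} if it is $O(e^{-ck^2})$. By \eqref{eq:par}, a negligible quantity multiplied by a fixed power of $n$ is negligible.

\subsection{Random lattices}
Choose independently a pair $(y,x)\in I\times J$ with law $(\log2)^{-1}(x-y)^{-2}\,dy\,dx$, a uniform state $\lambda\in\mathsf S$, and a uniform $s\in[0,1]$. Write $\PP$ and $\E$ for this probability and its expectation. The pair $(y,x)$ is a point of the natural extension of the Gauss map. Its digits, given by $x=[a_1,a_2,\dots]$ and $-1/y=[a_0,a_{-1},\dots]$, form a stationary sequence. For $m\mid N$ put
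\[
h=\frac1{\sqrt{1-x/y}}\begin{pmatrix}e^s&0\\0&e^{-s}\end{pmatrix}\begin{pmatrix}1&-x\\-1/y&1\end{pmatrix},\qquad \Lambda_m=m^{-1/2}hL_m(\lambda).
\]
The matrix $h$ lies in a fixed compact subset of $\SL_2(\R)$ and sends $(y,x)$ to $(\infty,0)$. The lattice $\Lambda_m$ belongs to the space $\mathcal X$ of unimodular lattices, which we equip with its Haar probability measure.

\begin{lemma}\label{lem:lat}
\leavevmode
\begin{enumerate}
\item The law of $\Lambda_m$ has density bounded by an absolute constant.
\item Let $m\ne m'$ belong to $\M$. If $F$ is a bounded function on $\mathcal X$, and $Y$ is a bounded function of $(y,x,s,\Lambda_{m'})$, then
\[
\E[F(\Lambda_m)Y]=\E[Y]\int_{\mathcal X}F+O\big(n^{-2}\|F\|_\infty\|Y\|_\infty\big).
\]
\item For small $\epsilon>0$ there is a set $\mathcal U_\epsilon\subset\mathcal X$ of measure $O(\epsilon^{1/2})$ such that, if $\Lambda_m\notin\mathcal U_\epsilon$, then $L_m(\lambda)$ separates any two arcs $I'\ni y$ and $J'\ni x$ of angular length at most $\epsilon$.
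\end{enumerate}
\end{lemma}

\begin{proof}
The map $(y,x,s)\mapsto h$ is injective and carries our measure to a multiple of Haar measure on its image. This gives (a) for $m=1$. Let $p\mid m$ be prime. Given $(y,x,s)$ and $\lambda$ modulo $N/p$, the lattice $\Lambda_m$ is uniformly distributed among the $p+1$ rescaled sublattices of index $p$ of $\Lambda_{m/p}$. The Hecke operator $T_p$, which averages over these sublattices, is a self-adjoint Markov operator. So (a) follows by induction.

The norm of $T_p$ on the functions of mean zero in $L^2(\mathcal X)$ is $O(p^{-1/5})$; see \cite{cou}. Choose $p$ dividing $m$ but not $m'$ and condition as above. This gives (b).

For (c), suppose that the arcs are not separated. By Lemma~\ref{lem:sep}, $\Lambda_m$ contains vectors $z_0,z_1,z_2$ with $|\det(z_0,z_1)|=|\det(z_0,z_2)|=1$, such that $z_1$ and $z_2$ make angles $O(\epsilon)$ with the two coordinate axes. One of $z_1,z_2$ makes an angle $\gg1$ with $z_0$, and so has norm $O(1/|z_0|)$. Hence either $|z_0|\le\epsilon^{1/4}$, or $\Lambda_m$ has a nonzero vector of norm $O(\epsilon^{-1/4})$ within an angle $O(\epsilon)$ of an axis. These regions have area $O(\epsilon^{1/2})$. By Siegel's mean value theorem \cite{si}, the lattices with a nonzero vector in a region have measure at most its area.
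\end{proof}

\subsection{The chain of blocks}
Cut the digits into words $B_j=a_{jb+1}\dots a_{(j+1)b}$. Let $(Z_j)_{j\in\Z}$ be the consecutive blocks with these words for which $Z_0$ has state $\lambda$. This is a stationary sequence. On the $L^2$ space of the law of $Z_0$ define
\[
Pf(Z_0)=\E[f(Z_1)\mid Z_0],\qquad \Pi f=\E f(Z_0).
\]

Given $y$, the point $x$ has density $(1+z)/(1+zx)^2$, where $z=-1/y$. Consequently, the last $j$ digits of the past determine the conditional law of the future up to a factor $1+O(2^{-j})$. Hence, for up to $3n$ consecutive blocks, the law under $\PP$ and the law under the stationary Markov chain with transition operator $P$ differ by a factor $1+\delta$ with $\delta$ negligible.

\begin{lemma}\label{lem:mix}
The norm $\|P^3-\Pi\|$ is negligible. Moreover, let $j\ge7$, $0\le i<j$, and let $0\le W\le2$ be a function of $(Z_i,Z_{i+1})$. Then, for the Markov chain,
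\begin{equation}\label{eq:ins}
\E\big[|f(Z_0)|\,W\,|f'(Z_j)|\big]\le(\|W\|_2+\delta)\|f\|_2\|f'\|_2 ,
\end{equation}
where $\delta$ is negligible.
\end{lemma}

\begin{proof}
We estimate $\E[f(Z_0)f'(Z_3)]$ under $\PP$. If $f'$ does not depend on the state, the claim follows from the exponential $\psi$-mixing of the digits \cite{ik}. So we may assume that $f'$ has mean zero in the state for each word.

Select $k^2$ pairs of adjacent positions in $B_1B_2$, each preceded by at least $k^2$ unselected positions. Condition on all unselected digits of $B_0B_1B_2B_3$. By the distortion estimate above, the law of the selected pairs is a product measure, up to a factor $1+\delta$ with $\delta$ negligible. By \eqref{eq:cont}, each factor gives mass at least $c$ to each element of $\{1,2\}^2$.

The matrices $g_{11}^{-1}g_{12}$ and $g_{11}^{-1}g_{21}$ are primitive unipotents fixing $\infty$ and $-1$, so they generate $\SL_2(\Z)$. By Selberg's theorem (see \cite[Section 4.4]{lu}), every unit vector of mean zero in $L^2(\mathsf S)$ is moved a distance at least $c$ by one of them. Hence averaging over one selected pair is an operator of norm at most $1-c$ on this space. The other digits act unitarily. The total norm is at most $(1-c)^{k^2}$, and the first assertion follows.

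For \eqref{eq:ins}, suppose that $j-i-1\ge3$. The conditional expectation of $|f'(Z_j)|$ given $Z_{i+1}$ is a constant at most $\|f'\|_2$, plus a function of norm at most $\|P^3-\Pi\|\,\|f'\|_2$. Now use the Markov property and the Cauchy--Schwarz inequality. Otherwise $i\ge3$, and we argue in the same way with $f$.
\end{proof}

\subsection{The spectral estimate}
A \emph{label} is a sequence $\bb=(Z_1,\dots,Z_{3t})$ of consecutive blocks with words of length $b$. Equivalently, it is a pair $(\lambda,\beta)$ with $|\beta|=3tb$. Its two \emph{ends} are
\[
S_1(\bb)=(Z_1,\dots,Z_t),\qquad S_2(\bb)=(Z_{2t+1},\dots,Z_{3t}).
\]
Let $\eta$ be the law of $\bb$ under the stationary Markov chain. For a function $g$ on labels set
\begin{equation}\label{eq:norm}
\|g\|_*=\sup\Big\{\Big|\int f(S_1)\,g\,f'(S_2)\,d\eta\Big|:\ \|f(S_1)\|_{L^2(\eta)}=\|f'(S_2)\|_{L^2(\eta)}=1\Big\}.
\end{equation}
Call $\ee=(e_m)\in\Z^\M$ \emph{admissible} if $\sum e_m=0$, $\sum|e_m|\le2k$, and at least $k$ of its entries are $\pm1$. Put $g_\ee(\lambda,\beta)=\prod_m\psi_m(\lambda,\beta)^{e_m}$.

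\begin{proposition}\label{prop:gap}
Let $\ee$ be admissible.
\begin{enumerate}
\item Suppose that $\chi$ has curvature $\omega$ at $d$, that $|\omega-1|\ge n^{-1/3}$, and that $n$ is large in terms of $d$. Then $\|g_\ee\|_*=O(e^{-ck^2})$.
\item Suppose that $\chi=e^{i\theta}$ with $n^{-1}\le|\theta|\le n^{-1/3}$. Then $\|g_\ee\|_*\le e^{-ck\theta^2tb}+O(e^{-ck^2})$.
\end{enumerate}
\end{proposition}

We first reduce to a twisted operator. Put
\[
\gamma=\prod_m\gamma_m^{e_m},\qquad \widetilde Pf(Z_0)=\E[\gamma(Z_0,Z_1)f(Z_1)\mid Z_0].
\]
Call a block \emph{good} if it is $m$-separating whenever $e_m\ne0$. Apply Lemma~\ref{lem:lat}(a) and (c) at the midpoint of a block, with $\epsilon=O(2^{-b/2})$. This shows that a block fails to be good with negligible probability.

If $Z_t,\dots,Z_{2t+1}$ are good, Lemma~\ref{lem:fact} writes $g_\ee$ as $\prod_{i=t}^{2t}\gamma(Z_i,Z_{i+1})$ times a function of $S_1$ and a function of $S_2$, both of modulus one. By the Markov property and \eqref{eq:ins}, the remaining labels make a negligible contribution to \eqref{eq:norm}. Therefore
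\begin{equation}\label{eq:red}
\|g_\ee\|_*\le\|\widetilde P^{\,t+1}\|+O(e^{-ck^2}).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:gap}(a)]
In this proof implied constants may depend on $d$. Fix $m$ with $e_m=\pm1$, and let $\epsilon=k^{-3}$. Fix $h_*\in\SL_2(\R)$ sending $(0,d)$ to $(\infty,0)$. Let $\mathcal V$ be the set of lattices $\rho h_*\Z^2$ with $\rho\in\SL_2(\R)$ within distance $\epsilon$ of the identity. Its measure is $\asymp\epsilon^3$. For a large constant $C$, consider the event
\[
y\in[-3,-2],\quad x\in[\tfrac13,\tfrac23],\quad \Lambda_m\in\mathcal V,\quad \Lambda_{m'}\notin\mathcal U_{C\epsilon}\ \text{ for all }m'\ne m\text{ with }e_{m'}\neq0 .
\]
By Lemma~\ref{lem:lat}, its probability is at least $c\epsilon^3-O(k\epsilon^{7/2}+kn^{-2})\gg\epsilon^3$. So, for a proportion $\gg\epsilon^3$ of the states $\lambda$, it occurs for some $(y,x,s)$.

Fix such data. The matrix $g=(\rho h_*)^{-1}h$ is bounded, carries $L_m(\lambda)$ to a multiple of $\Z^2$, and sends $(y,x)$ to within $O(\epsilon)$ of $(0,d)$. Let $Y_-,Y_+,X_-,X_+$ be the preimages under $g$ of
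\[
(-\epsilon,0),\qquad(0,\epsilon),\qquad(d-\epsilon,d),\qquad(d,d+\epsilon).
\]
They have length $\asymp\epsilon$ and lie within $O(\epsilon)$ of $y$ or $x$. If $C$ is large, each of the other lattices $L_{m'}(\lambda)$ separates an arc containing $Y_-\cup Y_+$ from an arc containing $X_-\cup X_+$. Hence
\[
\Psi=\prod_{m'\in\M}\psi_{L_{m'}(\lambda)}^{\,e_{m'}}
\]
satisfies \eqref{eq:curv}, with $\omega^{\pm1}$ in place of $\omega$, for all rationals $y_\pm\in Y_\pm$ and $x_\pm\in X_\pm$.

Now let $(y,x,\lambda)$ be random again. For $|f|,|f'|\le1$ put
\[
U=f(Z_{-1})\,\Psi\big(g_{B_{-1}}^{-1}\infty,[B_0]\big)\,f'(Z_0).
\]
The two arguments of $\Psi$ are within angular distance $O(2^{-b})$ of $y$ and $x$. Take a state as above and points in the middle halves of the four intervals. The four corresponding values of $U$ satisfy $U_{-+}U_{+-}=\omega^{\pm1}U_{--}U_{++}$. So one of them is at distance at least $|\omega-1|/4$ from $1$. Integrating over the four points and the states gives
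\[
1-\operatorname{Re}\E U\ge\tfrac12\E|1-U|^2\gg\epsilon^5|\omega-1|^2\ge k^{-15}n^{-2/3}.
\]
By Lemma~\ref{lem:fact}, when both blocks are good the factor $\Psi$ equals $\gamma(Z_{-1},Z_0)$ up to factors of modulus one that can be absorbed into $f$ and $f'$. Thus there is $\kappa\gg k^{-15}n^{-2/3}$ such that
\[
\|\widetilde Pf'\|_2^2\le\|\widetilde Pf'\|_1\le1-\kappa\qquad\text{whenever }|f'|\le1 .
\]

Finally let $\|f\|_2=1$. Since $|\widetilde P^3f|\le P^3|f|$, Lemma~\ref{lem:mix} shows that $\widetilde P^3f$ is the sum of a function bounded by $1$ and a function of negligible norm. Hence $\|\widetilde P^4\|\le1-\kappa/3$. By \eqref{eq:par} we have $\kappa t\ge k^2$ for large $n$, and \eqref{eq:red} completes the proof.
\end{proof}

In part (b) we cannot afford to lose powers of $k$. We show instead that the variances coming from the different lattices add up.

\begin{proof}[Proof of Proposition~\ref{prop:gap}(b)]
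For almost every $\Lambda=g\Z^2\in\mathcal X$, let $\Theta_\tau(\Lambda)$ be the number of turns of the imaginary axis, at heights in $[e^{-\tau},1]$, with respect to the image under $g$ of the Farey tessellation. Consecutive turns are at hyperbolic distance at least $\log2$, so $\Theta_\tau=O(\tau)$ for $\tau\ge1$. Moreover
\[
\Theta_\tau(\Lambda_1)=\#\{i\ge1:2\log q(a_1\dots a_i)\le\tau\}+O(1).
\]
The sequence $\log q(a_1\dots a_i)$ satisfies a central limit theorem with positive variance \cite{ph,va}. By inversion, so does this counting function, at scale $\sqrt\tau$. With Lemma~\ref{lem:lat}(a) and Fatou's lemma we obtain, for large $\tau$,
\begin{equation}\label{eq:var}
\int_{\mathcal X}(\Theta_\tau^0)^2\gg\tau,\qquad\text{where }\Theta^0_\tau=\Theta_\tau-\int_{\mathcal X}\Theta_\tau .
\end{equation}

Let $j=k^{10}$ and $\tau=\lfloor2\log q(B_0\cdots B_{j-1})\rfloor$, so that $\tau\gg jb$. Let $G$ be the event that $Z_0,\dots,Z_j$ are good and that all digits of $B_{-1},\dots,B_{j+1}$ are at most $e^{k^2}$. Its complement has negligible probability, and $\tau\le10k^{16}$ on $G$.

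We locate the marked turns on $G$. Let $0\le i\le j$ and $w=B_0\cdots B_{i-1}$. The marked turn of $Z_i$ has its endpoints outside $I\cup J_{B_i}$. By the bound on the digits, they are at angular distance at least $e^{-O(k^6)}$ from $g_w^{-1}y$ and $g_w^{-1}x$. The derivative of $g_w$ on $J$ is $\asymp q(w)^{-2}$. So $hg_w$ carries this turn to an edge that crosses the imaginary axis at height $q(w)^{-2}e^{O(k^6)}$.

Every run has weight $e^{i\theta}$, and $\sum e_m=0$. Hence, on $G$, we have $\gamma(Z_0,Z_1)=1+O(|\theta|k^7)$ and
\[
\prod_{i=0}^{j-1}\gamma(Z_i,Z_{i+1})=e^{i\theta\Sigma},\qquad \Sigma=\Sigma_0+O(k^7),\qquad \Sigma_0=1_{\{\tau\le10k^{16}\}}\sum_me_m\Theta^0_\tau(\Lambda_m).
\]
Put $\Sigma=\Sigma_0$ off $G$. Apply Lemma~\ref{lem:lat}(b) separately for each value of $\tau$. It gives $\E\Sigma_0=O(n^{-1})$ and, with \eqref{eq:var},
\[
\E\Sigma_0^2=\sum_me_m^2\sum_{l\le10k^{16}}\PP(\tau=l)\int_{\mathcal X}(\Theta_l^0)^2+O(k^{50}n^{-2})\gg kjb=4k^{15}.
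\]
Thus $\Var\Sigma\gg k^{15}$. Since $\theta\Sigma=O(n^{-1/3}k^{17})=o(1)$ and $|\theta|\ge n^{-1}$, we obtain
\[
|\langle\widetilde P^j1,1\rangle|\le|\E e^{i\theta\Sigma}|+O(e^{-ck^2})\le1-c\theta^2k^{15}.
\]

By Lemma~\ref{lem:mix}, applied with $W=|\gamma-1|$, we have $\delta:=\|\widetilde P^7-\Pi\|=O(|\theta|k^7)$. So both $(1-\Pi)\widetilde P^j$ and $\widetilde P^j(1-\Pi)$ have norm at most $\delta$. Decomposing $L^2$ into the constants and their orthogonal complement gives
\[
\|\widetilde P^j\|\le\left\|\begin{pmatrix}1-c\theta^2k^{15}&\delta\\ \delta&\delta\end{pmatrix}\right\|\le1-c\theta^2k^{15}+4\delta^2\le1-\frac c8\,\theta^2kjb .
\]
Raise this to the power $\lfloor t/j\rfloor$ and use \eqref{eq:red}.
\end{proof}

\section{An inequality for paths}\label{sec:path}

The next lemma is purely combinatorial. Let $\eta$ be a probability on a countable set of labels, let $S_1,S_2$ be two maps on this set, and define $\|\cdot\|_*$ by \eqref{eq:norm}. Write $\eta(\bb\mid S_i)$ for the conditional probability of $\bb$ given that $S_i=S_i(\bb)$.

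Let $\cR$ be a finite set with a measure $\nu$ of full support and total mass at most $1$. Suppose that each $x\in\cR$ has a label $\bb(x)$, two vertices $V_1(x),V_2(x)$, and a coefficient $\zeta(x)$ with $|\zeta(x)|\le1$. Suppose also that $V_i(x)$ determines $S_i(\bb(x))$.

\begin{lemma}\label{lem:path}
Let $D,K\ge1$ and $\alpha>0$, and let $\M$ be a finite set. Assume the following.
\begin{enumerate}
\item We have $\#\cR\le D$, and $\eta(\bb(x))\ge1/D$ for all $x\in\cR$.
\item If $\zeta(x)\ne0$ and $i\in\{1,2\}$, then $\nu\big(\bb=\bb(x)\mid V_i=V_i(x)\big)\le K\eta(\bb(x)\mid S_i)$.
\item For each $m\in\M$ there are functions $f_m,g_m,f'_m$ of modulus one such that
\[
\Big|\int\zeta\,f_m(V_1)\,g_m(\bb)\,f'_m(V_2)\,d\nu\Big|\ge\alpha .
\]
\end{enumerate}
Then, for all $k,R\in\N$,
\[
\alpha^{4kR}\le\frac{D^3K^{2R}}{(\#\M)^{2k}}\sum_{m_1,\dots,m_{2k}\in\M}\big\|g_{m_1}\overline{g_{m_2}}\cdots g_{m_{2k-1}}\overline{g_{m_{2k}}}\big\|_*^{2R}.
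\]
\end{lemma}

\begin{proof}
Define a measure $\hat\nu$ on paths $(x_1,\dots,x_{2R})$ as follows. The point $x_1$ is distributed according to $\nu$. The point $x_{j+1}$ is distributed according to $\nu$ conditioned on having the same $V_2$ as $x_j$ if $j$ is odd, and the same $V_1$ if $j$ is even. Define $\hat\eta$ on sequences $(\bb_1,\dots,\bb_{2R})$ in the same way from $\eta,S_1,S_2$. Put
\[
G_m(\bb_1,\dots,\bb_{2R})=g_m(\bb_1)\overline{g_m(\bb_2)}\cdots g_m(\bb_{2R-1})\overline{g_m(\bb_{2R})}.
\]

Let $\mathcal T$ be the operator that multiplies a function of $V_2$ by the integrand in (c), and then takes the conditional expectation given $V_1$. Since $|\langle\mathcal T1,1\rangle|\ge\alpha$ and $\|1\|_2\le1$, the spectral theorem and H\"older's inequality give $\langle(\mathcal T\mathcal T^*)^R1,1\rangle\ge\alpha^{2R}$. This inner product is an integral over paths, in which the factors $f_m$ and $f_m'$ cancel at every interior vertex. Average over $m$ and apply H\"older's inequality again. We obtain
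\[
\alpha^{4kR}\le\int_{\zeta(x_1)\cdots\zeta(x_{2R})\ne0}\big|\Xi_{V_1(x_1),V_1(x_{2R})}\big(\bb(x_1),\dots,\bb(x_{2R})\big)\big|^{2k}\,d\hat\nu,
\]
where
\[
\Xi_{z,z'}=\frac1{\#\M}\sum_{m\in\M}f_m(z)\overline{f_m(z')}\,G_m .
\]

Bound the integrand by the sum of $|\Xi_{z,z'}|^{2k}$ over the at most $D^2$ pairs of vertices $(z,z')$. This sum depends only on the labels. Use (a) for the first label and (b) for each later one. This shows that, on the domain of integration, the distribution of the sequence of labels is at most $DK^{2R}\hat\eta$. Hence
\[
\alpha^{4kR}\le D^3K^{2R}\max_{z,z'}\int|\Xi_{z,z'}|^{2k}\,d\hat\eta .
\]

Expand the power. Up to a factor of modulus one, the term indexed by $(m_1,\dots,m_{2k})$ is $\langle(\mathcal S\mathcal S^*)^R1,1\rangle$. Here $\mathcal S$ multiplies a function of $S_2$ by $g=g_{m_1}\overline{g_{m_2}}\cdots\overline{g_{m_{2k}}}$ and takes the conditional expectation given $S_1$. Since $\|\mathcal S\|=\|g\|_*$, the lemma follows.
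\end{proof}

\section{Proofs of Theorem \ref{thm:llt} and Theorem \ref{thm:weights}}

Both theorems will follow from the next estimate.

\begin{proposition}\label{prop:main}
There is an absolute constant $c_1>0$ with the following property. Let $A>0$ and $d\in\N$, and let $Q$ be large in terms of $A$ and $d$. Put $n=\log Q$, and let $\frac12n^{0.99}\le H\le\frac12n$. Suppose that one of the following holds:
\begin{enumerate}
\item $\chi$ has curvature $\omega$ at $d$ with $|\omega-1|\ge n^{-1/3}$, and $\alpha=n^{-A}$;
\item $\chi=e^{i\theta}$ with $|\theta|\le n^{-1/3}$, and $\alpha=10e^{-c_1\theta^2H}+n^{-A}$.
\end{enumerate}
Then fewer than $e^H$ integers $q\in(Q,2Q]$ satisfy $|\E_q\psi|>\alpha$.
\end{proposition}

\subsection{Proof of Proposition \ref{prop:main}}
Suppose that there are at least $e^H$ such integers. In case (b) this forces $|\theta|\ge n^{-1}$, since otherwise $\alpha>1$.

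\smallskip
\emph{Step 1: the parameters.} Let $c_0>0$ be a small absolute constant, to be fixed in Step 3. Put
\[
k=\Big\lceil\frac{n\log^3n}{H}\Big\rceil,\quad b=4k^4,\quad t=\Big\lfloor\frac{c_0H}{b}\Big\rfloor,\quad T=tb,\quad r=\Big\lfloor\frac T{200\log n}\Big\rfloor .
\]
Then \eqref{eq:par} holds and $T\asymp H$.

There are at least $n^9$ primes in $[n^{10},2n^{10}]$, and each $q\le2Q$ is divisible by fewer than $n$ of them. So we can choose $2r$ of these primes whose product $N$ is coprime to at least half of our integers $q$. Let $\cQ$ be the set of those integers. We have $\log N\le0.11\,T$, so Lemma~\ref{lem:long} applies to words of length $T$. Let $\M$ be as in Section~\ref{sec:gap}, and put $M=\#\M\ge2^r$.

Let $\nu$ be the uniform probability on $\cR_0=\bigcup_{q\in\cQ}B_q$. Note that $\#\cR_0\ge Q\,\#\cQ/n$. For $x\in B_q$ put $\zeta_0(x)=|\E_q\psi|/\E_q\psi$. Multiplication by $m\in\M$ permutes each $B_q$ modulo $1$. Therefore
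\begin{equation}\label{eq:bias}
\int\zeta_0(x)\psi(mx)\,d\nu(x)>\alpha\qquad\text{for every }m\in\M .
\end{equation}

\smallskip
\emph{Step 2: spacing.} Fix $q,q'\in\cQ$. The number $aq'-a'q$ is a multiple of $\gcd(q,q')$. As $a/q$ and $a'/q'$ run through $B_q$ and $B_{q'}$, it takes each value at most $\gcd(q,q')$ times. Hence at most $8\delta Q^2$ of these pairs satisfy $0<|a/q-a'/q'|\le\delta$. At most $8\delta Q^2/N$ of them are also congruent modulo $N$, in the sense that $N\mid aq'-a'q$.

If $x\in B_q$ has expansion $w$, put $x^*=[w^*]\in B_q$. The map $x\mapsto x^*$ is at most two-to-one. The final state $\lambda_0w$ is the line through $(q,-qx^*)$, so it determines $x^*$ modulo $N$.

Let $A'=A+4$. Call $x\in\cR_0$ \emph{regular} if
\begin{align}
\nu\{z:|z-x|\le\delta\}&\le n^{A'}\delta&&\text{for all }\delta\ge Q^{-1}e^{-3H/4},\label{eq:reg1}\\
\nu\{z:|z^*-x^*|\le\delta,\ z^*\equiv x^*\bmod N\}&\le n^{A'}\delta/N&&\text{for all }\delta\ge(4Q)^{-1}.\label{eq:reg2}
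\end{align}
By the count above and the bound $\#\cQ\ge e^H/2$, the left-hand sides have means $O(n^2\delta)$ and $O(n^2\delta/N)$. Apply Markov's inequality at $O(n)$ dyadic values of $\delta$. It shows that the points that are not regular have measure $O(n^{-A-1})$.

\smallskip
\emph{Step 3: cutting the expansion.} Let $Y=Q^{1/2}e^{H/4}$, so that $Y<Q$. Given $x$, let $u$ be the shortest initial word of even length with $q(u)\ge Q^{1/2}$, and let $\beta$ consist of the next $3T$ digits. Say that $x$ is \emph{long} if these words exist and $q(u\beta)\le Y$.

If an irrational $x$ is not long, then $\prod_{i=1}^{3T+2}(a_{j+i}+1)>e^{H/4}$ for some $j\le3n$. For Lebesgue measure, the conditional probability of a digit $a$ given the preceding digits is at most $2/a^2$. Markov's inequality with exponent $1/2$ bounds the measure of these $x$ by $O(ne^{-H/8}C^T)$, with $C$ absolute. We fix $c_0$ so that this is at most $e^{-H/10}$.

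Whether $x$ is long depends only on its longest initial word $w'$ with $q(w')\le Y$. The points with a given $w'$ form an interval of length at least $1/(2Y^2)$. If such an interval contains a regular point, then \eqref{eq:reg1} bounds its $\nu$-measure by $n^{A'}$ times its length. Hence the set $\cR$ of regular and long points of $\cR_0$ has measure $1-O(n^{-A-1})$. From now on we restrict $\nu$ to $\cR$.

Write the expansion of $x\in\cR$ as $u\beta v$, and let $\beta=\beta_1\beta_2\beta_3$ with $|\beta_i|=T$. Define
\[
\bb(x)=(\lambda_0u,\beta),\qquad V_1(x)=u\beta_1,\qquad V_2(x)=(\lambda_0u\beta_1\beta_2,\ \beta_3v).
\]
Then $V_i$ determines $S_i(\bb)$. Apply Lemma~\ref{lem:fact} to the three blocks with words $\beta_1,\beta_2,\beta_3$, once for the word $u\beta v$ and once for the word $\beta$. With \eqref{eq:mult}, this gives
\begin{equation}\label{eq:three}
\psi(mx)=f_m(V_1(x))\,\psi_m(\bb(x))\,f'_m(V_2(x))
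\end{equation}
for some functions $f_m,f'_m$ of modulus one.

\smallskip
\emph{Step 4: the distribution of the labels.} Let $x\in\cR$. A point with the same $V_1$ and $\bb$ as $x$ lies in $J_{u\beta}$. A point $z$ with the same $V_2$ and $\bb$ has $z^*\in J_{(\beta v)^*}$ and the same final state as $x$. Since $q(u\beta)\le Y$ and $q(\beta v)\le2Q/q(u)\le2Q^{1/2}$, we may apply \eqref{eq:reg1} and \eqref{eq:reg2}. They give
\[
\nu\big(V_1=V_1(x),\,\bb=\bb(x)\big)\le\frac{n^{A'}}{q(u\beta)^2},\qquad \nu\big(V_2=V_2(x),\,\bb=\bb(x)\big)\le\frac{n^{A'}}{Nq(\beta v)^2}.
\]

Put $\zeta(x)=\zeta_0(x)$ if
\[
\nu\big(V_1=V_1(x)\big)\ge\frac{n^{-A'}}{q(u\beta_1)^2}\qquad\text{and}\qquad\nu\big(V_2=V_2(x)\big)\ge\frac{n^{-A'}}{Nq(\beta_3v)^2},
\]
and put $\zeta(x)=0$ otherwise. The sum of $q(w)^{-2}$ over all words with $q(w)\le2Q$ is $O(n)$, so $\nu(\zeta=0)=O(n^{-A-3})$. By \eqref{eq:cont},
\[
\eta(\bb(x)\mid S_1)\asymp\frac{q(u\beta_1)^2}{q(u\beta)^2},\qquad\eta(\bb(x)\mid S_2)\asymp\frac{q(\beta_3v)^2}{q(\beta v)^2},\qquad\eta(\bb(x))\asymp\frac1{Nq(\beta)^2}.
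\]
Thus hypotheses (a) and (b) of Lemma~\ref{lem:path} hold with $D=Q^3$ and $K=O(n^{2A'})$. By \eqref{eq:bias} and \eqref{eq:three}, hypothesis (c) holds with $g_m=\psi_m$ and with $\alpha-\frac12n^{-A}$ in place of $\alpha$.

\smallskip
\emph{Step 5: conclusion.} Each product in Lemma~\ref{lem:path} has the form $g_\ee$. The vector $\ee$ is admissible if at least $k$ values occur exactly once among $m_1,\dots,m_{2k}$. Otherwise at least $k/2$ entries repeat an earlier entry, and the proportion of such tuples is at most $4^k(2k/M)^{k/2}\le M^{-k/3}$. For these we use $\|g_\ee\|_*\le1$.

Let $\Gamma$ be the maximum of $\|g_\ee\|_*$ over admissible $\ee$, and take $R=\lceil n/k\rceil$. Taking roots in Lemma~\ref{lem:path}, we obtain
\[
\alpha-\tfrac12n^{-A}\le Q^{9/(4kR)}K^{1/(2k)}\big(M^{-1/(12R)}+\Gamma^{1/(2k)}\big)\le10\big(M^{-1/(12R)}+\Gamma^{1/(2k)}\big).
\]
Since $\log M\gg H/\log n$ and $R\ll H/\log^3n$, we have $M^{-1/(12R)}\le e^{-c\log^2n}$. By Proposition~\ref{prop:gap}, the term $\Gamma^{1/(2k)}$ is $O(e^{-ck})$ in case (a). In case (b) it is at most $e^{-c_1\theta^2H}+O(e^{-ck})$, for a suitable absolute $c_1>0$. As $k\ge\log^3n$, both cases contradict the definition of $\alpha$. \qed

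\subsection{Proof of Theorem \ref{thm:weights} and Corollary \ref{cor:res}}
By Lemma~\ref{lem:curv}, Proposition~\ref{prop:main}(a) applies to $\chi$ for all large $Q$. Use it with $A+1$ in place of $A$ and with $H=\frac12n^{0.99}$, and sum over the powers of two $Q\le X$. This proves the theorem.

If $x=[a_1,a_2,\dots]<\frac12$, then $1-x=[1,a_1-1,a_2,\dots]$, so $\ell(1-x)=\ell(x)+1$. Pairing $x$ with $1-x$, we obtain
\begin{equation}\label{eq:pi}
|\E_qe^{i\theta\ell}|\le|\cos(\theta/2)|\qquad\text{for }q\ge3 .
\end{equation}
A nontrivial character of $(\Z/D\Z)^{d+1}$, evaluated at $(\ell,N_1,\dots,N_d)$, is the function $\psi$ associated with an eventually constant $\chi\not\equiv1$. If $\chi\equiv-1$, its mean vanishes by \eqref{eq:pi}. Otherwise Theorem~\ref{thm:weights} applies. The corollary follows by Fourier inversion. \qed

\subsection{Proof of Theorem \ref{thm:llt}}
Put $\Phi_q(\theta)=\E_qe^{i\theta\ell}$ and fix $0<\epsilon<\frac12$. For $q\in(Q,2Q]$, the function $\Phi_q$ has Lipschitz constant $O(n)$.

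Apply Proposition~\ref{prop:main}, with $A=2$ and $H=\epsilon n$, at the points of an $n^{-3}$-net of the interval $|\theta|\le\pi-n^{-1/3}$. For $|\theta|\le n^{-1/3}$ we use case (b). For the other points we use case (a), which applies by Lemma~\ref{lem:curv} because $|e^{-2i\theta}-1|\ge n^{-1/3}$. We conclude that, for large $Q$ and all but at most $Q^{2\epsilon}$ integers $q\in(Q,2Q]$,
\begin{equation}\label{eq:dom}
|\Phi_q(\theta)|\le10e^{-c_1\epsilon\theta^2n}+O(n^{-2})\qquad\text{for all }|\theta|\le\pi-n^{-1/3}.
\end{equation}
By \eqref{eq:pi}, the integral of $|\Phi_q|$ over the rest of $[-\pi,\pi]$ is $O(n^{-2/3})$.

Let $\mathcal E_\epsilon$ be the union of these exceptional sets as $Q$ runs over the powers of two. Let $\Delta(q)$ be the supremum in Theorem~\ref{thm:llt}. Fourier inversion gives
\[
\Delta(q)\le\frac{\sigma}{\sqrt{2\pi}}\int_\R\Big|1_{\{|\xi|\le\pi\sqrt{\log q}\}}\,e^{-i\xi\mu\sqrt{\log q}}\,\Phi_q\Big(\frac\xi{\sqrt{\log q}}\Big)-e^{-\sigma^2\xi^2/2}\Big|\,d\xi .
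\]
By \eqref{eq:clt}, the integral over any fixed interval $[-C,C]$ tends to zero as $q\to\infty$. If $q\notin\mathcal E_\epsilon$, then \eqref{eq:dom} bounds the rest of the integral by $O(n^{-1/6})$ plus Gaussian tails that tend to zero as $C\to\infty$, uniformly in $q$. Hence $\Delta(q)\to0$ as $q\to\infty$ outside $\mathcal E_\epsilon$.

Finally, choose increasing powers of two $X_3<X_4<\cdots$ with the following property. For every power of two $Q\ge X_i$, the set $\mathcal E_{1/i}$ has at most $Q^{2/i}$ elements in $(Q,2Q]$, and $\Delta(q)\le1/i$ for the other integers $q$ in this interval. The set
\[
\mathcal E=\bigcup_{i\ge3}\big(\mathcal E_{1/i}\cap(X_i,X_{i+1}]\big)
\]
has the required properties. \qed

\end{document}
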